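# Attractive fermions in a depleted square lattice with spin-orbit coupling: Rigorous charge order, singlet pairing, and triplet pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that attractive fermions with Rashba spin-orbit coupling have coexisting pair and charge order on a square lattice with any nonzero density of regularly placed vacancies on one sublattice. The lower bounds are explicit and survive the thermodynamic limit. They hold over an interval of fillings, for every attraction and every spin-orbit strength. An exact sum rule shows that the singlet order forces a triplet component in the Gor'kov function at every coupling. At weak coupling we also prove equal-time triplet long-range order. For the lattice without vacancies we obtain exact relations among these quantities, but we do not prove long-range order there.

---

A supersolid is hard to certify. Both of its orders are defined by correlations at arbitrarily large distance, while simulations and cold-atom experiments have finite size. Spin-orbit coupling (SOC) adds a further question, because it is expected to mix triplet pairs into a singlet condensate [1].

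Rosenberg, Shi and Zhang [2] studied the half-filled attractive Hubbard model with Rashba SOC by sign-free quantum Monte Carlo. On finite square lattices they found checkerboard charge order together with singlet and triplet pairing. To our knowledge, this combination of orders has not been proved in the thermodynamic limit of any Hubbard model with Rashba SOC.

The closest rigorous results assume spin-independent hopping. Mishra and Senthilkumar [3], using the Néel-order theorem of Chadha *et al.* [4], proved pair and charge order on the half-filled square lattice when $|U|/t$ exceeds an unspecified large threshold. For lattices with unequal sublattices, Lieb's theorem [5] gives order at every coupling, as shown by Shen, Qiu and Tian [6]. Lieb's proof treats the two spin species as copies of each other, a structure that Rashba hopping destroys.

Here we extend the second route to arbitrary time-reversal-invariant SOC and establish the triplet order. Several ingredients are known:

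- The pseudospin symmetry survives SOC [7].
- Kramers pairing gives positive weights [8], and Wei [9] used this positivity in a cone argument for ground-state uniqueness. We prove the strict form that we need.
- We identify the pseudospin by an overlap argument of Lieb–Mattis type [10], and pass from it to singlet order as in Ref. [6].

The price of reaching all couplings is a sublattice imbalance, which may be arbitrarily small. Our bounds vanish with it, so they complement Ref. [3] and do not contain it.

Consider a finite connected bipartite lattice with sublattices $A$ and $B$, where $|A|\ge|B|\ge1$, and $N=|A|+|B|$ sites. Put $\epsilon_i=+1$ on $A$ and $\epsilon_i=-1$ on $B$. With $c_i=(c_{i\uparrow},c_{i\downarrow})^T$, the Hamiltonian is

$$
H=\hat K+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\qquad \hat K=\sum_{ij}c_i^\dagger K_{ij}c_j,\qquad U<0. \tag{1}
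$$

On each bond, $K_{ij}=K_{ji}^\dagger$ is a nonzero matrix $a+i\mathbf b\cdot\boldsymbol\sigma$ with $a$ and $\mathbf b$ real. The model of Ref. [2] has

$$
K_{i,i+\hat x}=-t+i\lambda\sigma_y,\qquad K_{i,i+\hat y}=-t-i\lambda\sigma_x. \tag{2}
$$

We write $\Delta_i^\dagger=c_{i\uparrow}^\dagger c_{i\downarrow}^\dagger$, $P(i,j)=\langle\Delta_i^\dagger\Delta_j\rangle$ and $D(i,j)=\langle n_in_j\rangle$. For $2n$ atoms, the imbalance and the doping are

$$
\delta=\frac{|A|-|B|}{N},\qquad p=\frac{2n}{N}-1.
$$

Our main example is $\Lambda_\ell$, with $\ell$ even. It is the periodic $L\times L$ lattice, with $L\ge6$ a multiple of $\ell$, after removal of the sites whose two coordinates are divisible by $\ell$. The sites with odd coordinate sum form $A$, and $\delta=1/(\ell^2-1)$. The case $\ell=2$ is the Lieb lattice, which has been realized optically [11]. For large $\ell$ the vacancies are as dilute as desired.

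**Theorem.** *For every $U<0$ and every $n$, the ground state $\psi_n$ with $2n$ atoms is unique. The states with $|p|\le\delta$ have equal energy and the following properties.*

*(a) Singlet order. One has $P(i,j)>0$ for all $i,j$, and*

$$
\frac1{N^2}\sum_{ij}P(i,j)\ge\frac{\delta^2-p^2}{4}. \tag{3}
$$

*(b) Charge order. For $p\neq0$, the sign of $\langle n_i\rangle-1$ is $\epsilon_i\,\mathrm{sgn}\,p$ at every site, and $N^{-1}\sum_i|\langle n_i\rangle-1|>|p|$. In the equal mixture of the degenerate states, $\langle n_i\rangle=1$ and*

$$
D(i,j)-1=2\epsilon_i\epsilon_jP(i,j),\qquad \frac1{N^2}\sum_{ij}\epsilon_i\epsilon_j\,[D(i,j)-1]\ge\frac{\delta^2}{3}. \tag{4}
$$

*(c) Triplet order. Take the hopping (2) on $\Lambda_\ell$, with $|p|<\delta$. The lattice-averaged triplet Gor'kov function $\mathcal F^t(s)$, defined in Eq. (11), obeys*

$$
|\mathcal F^t(s)|\ge\tfrac16|Ut\lambda|\sqrt{\delta^2-p^2}\;s^3-Cs^4\qquad(s>0), \tag{5}
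$$

*where $C$ depends only on $t$, $\lambda$ and $U$. For $t\lambda\ne0$ it therefore stays away from zero at a fixed small time as $L\to\infty$.*

*Moreover, let $\nu=2/\ell^2$ and $\tilde t=\sqrt{t^2+\lambda^2}$, and suppose that*

$$
\theta\equiv\lambda^2\left(\nu-\frac{\sin\pi\nu}{\pi}\right)-\sqrt{8\tilde t^{\,3}|U|}>0 .
$$

*Then a sum $\mathcal T^\dagger$ of local, purely triplet pair operators has, at fixed limiting $p$,*

$$
\liminf_{L\to\infty}\frac{\langle\mathcal T^\dagger\mathcal T\rangle}{N^2}\ge\frac{\theta^2}{4}\left(1-\frac{p^2}{\delta^2}\right). \tag{6}
$$

Parts (a) and (b) need no periodicity, and their constants do not involve $U$, $t$ or $\lambda$.

We begin with uniqueness. Let $\Theta v=-i\sigma_y\bar v$ be time reversal on the one-particle space. It commutes with $K$. Define

$$
\Delta^\dagger(v)=c^\dagger(v)\,c^\dagger(\Theta v),\qquad \Delta^\dagger[X]=\tfrac12\sum_{ij}c_i^\dagger X_{ij}\tilde c_j,\qquad \tilde c_j=(c_{j\downarrow}^\dagger,-c_{j\uparrow}^\dagger)^T,
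$$

where $X$ is Hermitian and commutes with $\Theta$. Such an $X$ has an orthonormal Kramers eigenbasis $\{v_a,\Theta v_a\}$ with eigenvalues $x_a$, and $\Delta^\dagger[X]=\sum_ax_a\Delta^\dagger(v_a)$.

For a $\Theta$-invariant subspace $E$ of dimension $2n$, with projector $\Pi_E$, put $|E\rangle=\Delta^\dagger[\Pi_E]^n|0\rangle/n!$. This equals $\prod_a\Delta^\dagger(v_a)|0\rangle$ for any orthonormal Kramers basis of $E$. Let $\mathcal C_n$ be the cone of nonnegative combinations of these states. It has four properties.

1. *The operators $\Delta^\dagger(v)$, $\Delta(v)$ and $e^{-\tau\hat K}$ preserve the cones.* On $|E\rangle$, the first fills the Kramers pair along the component of $v$ orthogonal to $E$. The second empties the pair along the component of $v$ in $E$. In each case the coefficient is the squared norm of that component. The third replaces each $\Delta^\dagger(v_a)$ by $\Delta^\dagger(e^{-\tau K}v_a)$.

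2. *Any two vectors of $\mathcal C_n$ have nonnegative overlap.* This follows by applying the annihilators one at a time.

3. *The complex span of $\mathcal C_n$ is the whole $2n$-atom space.* By polarization, every $c^\dagger(u)c^\dagger(\Theta v)$ is a complex combination of operators $\Delta^\dagger(\cdot)$. We work in the real span of $\mathcal C_n$, whose vectors are invariant under time reversal.

4. *The vector $\Omega=\Delta^\dagger[1]^n|0\rangle/n!$ dominates every $|E\rangle$.* Expanding $\Omega$ in a Kramers basis adapted to $E$ gives $\langle\Omega|E\rangle=1$ and $\Omega-|E\rangle\in\mathcal C_n$. The cone thus has a compact base, so it is closed and contains no line. In the site basis, $\Omega=\sum_S|S\rangle$, where $|S\rangle$ has pairs on the $n$ sites of $S$ and no other atoms.

Up to a constant,

$$
H=\hat K-\tfrac12|U|\sum_i\left(\Delta_i^\dagger\Delta_i+\Delta_i\Delta_i^\dagger\right).
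$$

The two terms in parentheses are the projectors on a full and on an empty site. By property 1, every term in the Dyson series of $e^{-\tau H}$ about $\hat K$ preserves $\mathcal C_n$. By property 3, some $|E\rangle$ overlaps the ground space. Evolving it in imaginary time and normalizing gives a ground state in $\mathcal C_n$.

We claim that every nonzero ground state $\psi\in\mathcal C_n$ lies in the interior of the cone. Otherwise there is a nonzero real linear functional $\varphi\ge0$ on $\mathcal C_n$ with $\varphi(\psi)=0$. Then $\varphi(e^{-\tau H}\psi)=0$ for all $\tau$. Every Dyson integrand in this expression is nonnegative and continuous, so each vanishes identically. Differentiating in the time arguments at zero gives $\varphi(W\psi)=0$ for every word $W$ in $\hat K$ and the site projectors.

Each $|S\rangle\langle S|$ is such a word. Since $\langle\Omega|\psi\rangle>0$, some $\langle S|\psi\rangle$ is nonzero. If $S'$ differs from $S$ by moving one pair across a bond $ij$, then

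$$
\langle S'|\hat K^2|S\rangle=2\det K_{ij}=2(a^2+|\mathbf b|^2)>0.
$$

On a connected lattice these moves join all configurations, so $\varphi(|S\rangle)=0$ for every $S$. Hence $\varphi(\Omega)=0$, and property 4 forces $\varphi=0$. This contradiction proves the claim.

If there were a second, independent real ground state $\psi'$, the line $\psi+s\psi'$ would meet the boundary of $\mathcal C_n$ at a nonzero ground state. The ground state $\psi_n$ is therefore unique. Since it is interior, property 2 gives

$$
\langle\Phi|\psi_n\rangle>0\qquad\text{for every nonzero }\Phi\in\mathcal C_n. \tag{7}
$$

We turn to the singlet and charge orders. The pseudospin operators are $\eta^+=\sum_i\epsilon_i\Delta_i^\dagger=\Delta^\dagger[\epsilon]$ and $\eta^z=\frac12\sum_i(n_i-1)$. They commute with the interaction. They also commute with $\hat K$, because $[\hat K,\Delta^\dagger[X]]=\Delta^\dagger[KX+XK]$ and $K$ anticommutes with $\epsilon$. Each $\psi_n$ thus has a definite total pseudospin.

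To find it, assign to each $j\in B$ a distinct partner $j'\in A$, and let $A'$ be the remaining sites of $A$. For $|B|\le n\le|A|$, which is the range $|p|\le\delta$, define

$$
\Phi_n=\prod_{j\in B}\left(\Delta_j^\dagger+\Delta_{j'}^\dagger\right)\Big(\sum_{i\in A'}\Delta_i^\dagger\Big)^{n-|B|}|0\rangle\in\mathcal C_n.
$$

Each partnered couple is a pseudospin singlet, and the sites of $A'$ have maximal pseudospin. So $\Phi_n$ has pseudospin $J=\delta N/2$ and projection $M=pN/2$. By Eq. (7), the same holds for $\psi_n$.

Applying $\eta^\pm$ now shows that these states have equal energy and form one multiplet. Since $\eta^-\Phi_{n+1}$ is a positive multiple of $\Phi_n$, the phases satisfy

$$
\eta^+\psi_n=J\kappa_n\psi_{n+1},\qquad J\kappa_n=\sqrt{(J-M)(J+M+1)}.
$$

The vector $\Delta_i^\dagger\Delta_j\psi_n$ lies in the cone. It is nonzero because $\psi_n$ overlaps every $|S\rangle$. Hence $P(i,j)>0$, and

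$$
\sum_{ij}P(i,j)\ge\sum_{ij}\epsilon_i\epsilon_jP(i,j)=\langle\eta^+\eta^-\rangle\ge J^2-M^2.
$$

This proves (a). The equal mixture is invariant under pseudospin rotations. This gives $\langle n_i\rangle=1$, the identity in Eq. (4), and $\langle\eta^+\eta^-\rangle=\frac23J(J+1)$. The inequality in Eq. (4) follows.

For the rest of the theorem let $J>0$. Let $\gamma$ be the one-body density matrix of the top state $\psi_{|A|}$, and set

$$
\Gamma=\gamma-\tfrac12,\qquad F=\tfrac12(\epsilon\Gamma+\Gamma\epsilon).
$$

The matrix $F$ commutes with $\Theta$ and is block diagonal in the sublattices.

Take a unit vector $v$ on one sublattice, with sign $\epsilon_v$. Completing $v$ to a Kramers basis of that sublattice shows that $\epsilon_v\Delta^\dagger(v)$ and $\frac12[n(v)+n(\Theta v)-1]$ are the $+$ and $z$ components of a pseudospin vector. The Wigner–Eckart theorem then gives

$$
\langle\psi_{n+1}|\Delta^\dagger(v)|\psi_n\rangle=\kappa_n\langle v,Fv\rangle. \tag{8}
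$$

The left side is nonnegative, and $\|\Gamma\|\le\frac12$. Therefore $0\le F\le\frac12$.

The on-site blocks of $F$ are scalars $w_i$. They are strictly positive by Eq. (7), and $\sum_i\epsilon_iw_i=J$. The $z$ component of the same theorem gives

$$
\langle n_i\rangle-1=2\epsilon_iw_i\,p/\delta,\qquad \sum_{i\in A}w_i>J. \tag{9}
$$

This completes (b). Adding atoms fills the majority sublattice and strictly depletes the minority one.

The triplet component is fixed by an operator identity. Let $\mathcal LO=[O,H]$ and $c_i(s)=e^{isH}c_ie^{-isH}$. The Gor'kov function is the spin matrix

$$
\mathcal F_{ik}(s)=\langle\psi_n|\{c_i(s),\tilde c_k^\dagger\}|\psi_{n+1}\rangle.
$$

Its scalar part is the singlet amplitude, and its Pauli components are the triplet amplitudes. For sites $i,k$ at graph distance two, we have $\{\mathcal L^rc_i,\tilde c_k^\dagger\}=0$ for $r\le2$, and

$$
\{\mathcal L^3c_i,\tilde c_k^\dagger\}=U\sum_jK_{ij}K_{jk}\left(\Delta_i-\Delta_j+\Delta_k\right). \tag{10}
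$$

To verify this, note that hopping sends $c\mapsto Kc$ and $\tilde c\mapsto-K\tilde c$. The interaction sends $c_i\mapsto U(\tilde c_i\Delta_i-\frac12c_i)$. A term contributes only if it contains a creation operator at $k$. This requires two hops and one interaction, and the creation operator must take every hop that follows the interaction. Placing the interaction first, second or third gives the terms $\Delta_i$, $-\Delta_j$ and $\Delta_k$, respectively.

On $\Lambda_\ell$, the odd rows and odd columns contain no vacancies, and each site of $A$ lies on exactly one of them. Define

$$
\mathcal F^t(s)=\frac1{2N}\Big[\sum_{j\in\text{odd rows}}\mathrm{tr}\,\sigma_y\mathcal F_{j-\hat x,j+\hat x}(s)-\sum_{j\in\text{odd columns}}\mathrm{tr}\,\sigma_x\mathcal F_{j-\hat y,j+\hat y}(s)\Big]. \tag{11}
$$

Along a row, $K_{ij}K_{jk}=t^2-\lambda^2-2it\lambda\sigma_y$. Along a column it is $t^2-\lambda^2+2it\lambda\sigma_x$. Summing $\Delta_i-\Delta_j+\Delta_k$ around a closed line leaves the sum of $\Delta_j$ on that line. Equations (8) and (10) therefore give

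$$
\mathcal F^t(s)=\frac{Ut\lambda\,s^3}{3N}\,\kappa_n\Big(\sum_{j\in\text{odd rows}}w_j+\sum_{j\in\text{odd columns}}w_j\Big)+O(s^4).
$$

The remainder is uniform in $L$, because $\mathcal L^4c_i$ is a local operator with norm bounded independently of $L$. The expression in parentheses exceeds $J$ by Eq. (9), and $J\kappa_n\ge\frac N2\sqrt{\delta^2-p^2}$. This proves Eq. (5).

Equal-time triplet order follows from an energy estimate. Split the squared hopping matrix into its spin-scalar and spin-traceless parts,

$$
K^2=Q\otimes1-X,
$$

and put $\mathcal T^\dagger=\Delta^\dagger[X]$. This operator creates triplet pairs at distance two. With $f=\frac12\mathrm{tr}_{\rm spin}F$, Eq. (8) gives

$$
\langle\psi_n|\mathcal T^\dagger|\psi_{n-1}\rangle=\tfrac12\kappa_{n-1}\,\mathrm{tr}\,XF,\qquad \mathrm{tr}\,XF=2\,\mathrm{tr}\,Qf-\mathrm{tr}\,K^2F. \tag{12}
$$

We bound the last two traces separately.

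For $\mathrm{tr}\,K^2F$, fill all negative modes of $K$ and all its zero modes on $A$. This Slater determinant has $2|A|$ atoms and kinetic energy $-\frac12\mathrm{tr}|K|$. By time reversal and Wick's theorem, its interaction energy is $U\sum_i(\langle n_{i\uparrow}\rangle-\frac12)^2\le0$. The interaction is bounded below by $-|U|N/4$, so the variational principle gives

$$
\mathrm{tr}\,K\Gamma+\tfrac12\mathrm{tr}|K|\le|U|N/4.
$$

Let $\Gamma_0=-\frac12\mathrm{sgn}K$. It anticommutes with $\epsilon$, so we may replace $\Gamma$ by $\Gamma-\Gamma_0$ in the definition of $F$. Also, $|K|$ commutes with $\epsilon$ and $\Gamma^2\le\frac14$. In the Hilbert–Schmidt norm,

$$
\big\||K|^{1/2}F\big\|_2^2\le\mathrm{tr}\,|K|(\Gamma-\Gamma_0)^2\le\mathrm{tr}\,K\Gamma+\tfrac12\mathrm{tr}|K|\le|U|N/4.
$$

We have $\|K\|\le4\tilde t$ and $\mathrm{tr}K^2\le8\tilde t^{\,2}N$, so $\mathrm{tr}|K|^3\le32\tilde t^{\,3}N$. The Cauchy–Schwarz inequality then yields

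$$
\mathrm{tr}\,K^2F\le N\sqrt{8\tilde t^{\,3}|U|}. \tag{13}
$$

For $\mathrm{tr}\,Qf$, note that $Q\ge0$ is block diagonal in the sublattices. For a scalar function $u$ on $A$,

$$
\langle u,Qu\rangle=\sum_{j\in B}\Big[t^2\Big|\sum_{i\sim j}u_i\Big|^2+\lambda^2|u_{j+\hat x}-u_{j-\hat x}|^2+\lambda^2|u_{j+\hat y}-u_{j-\hat y}|^2\Big].
$$

Keep only the horizontal differences on odd rows and the vertical differences on odd columns. What remains is $\lambda^2$ times the Laplacian of $L$ disjoint rings of length $L/2$, which together cover $A$. Its eigenvalues are $\lambda^2(2-2\cos q)$.

On $A$ we know that $0\le f\le\frac12$ and $\mathrm{tr}_Af\ge J=\nu|A|/2$. Under these constraints, the trace against the ring Laplacian is smallest when the lowest fraction $\nu$ of the modes has occupation $\frac12$. Hence

$$
\mathrm{tr}\,Qf\ge\frac{\lambda^2|A|}{2}\int_{-\pi\nu}^{\pi\nu}(2-2\cos q)\frac{dq}{2\pi}-o(N)=\lambda^2|A|\left(\nu-\frac{\sin\pi\nu}{\pi}\right)-o(N). \tag{14}
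$$

Since $2|A|\ge N$, Eqs. (12)–(14) give $\mathrm{tr}\,XF\ge\theta N-o(N)$. Finally,

$$
\langle\psi_n|\mathcal T^\dagger\mathcal T|\psi_n\rangle\ge|\langle\psi_n|\mathcal T^\dagger|\psi_{n-1}\rangle|^2,\qquad \kappa_{n-1}^2\ge1-p^2/\delta^2 .
$$

This proves Eq. (6) and completes the proof of the theorem.

The same arguments give three exact statements about the vacancy-free lattice of Ref. [2], for every $U<0$.

First, at half filling $J=0$. The unique ground state then obeys $D(i,j)-1=2\epsilon_i\epsilon_jP(i,j)$ with $P>0$. The checkerboard sign pattern is exact at every distance, and the two orders can only appear together.

Second, Eq. (10) is unchanged by a chemical potential. In any translation-invariant state with $\langle\Delta_i\rangle=m$, its right side has expectation $Um(K^2)_{ik}$. For $t\lambda\neq0$ the triplet part of this matrix is nonzero precisely at the separations $(\pm1,\pm1)$, $(\pm2,0)$ and $(0,\pm2)$. Singlet order thus always implies triplet order in the Gor'kov function. These are the separations at which the simulations find the largest triplet weight.

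Third, the pair wavefunction has a fixed sign. For $0<n<N$, the two-body density matrix is the real symmetric form $\rho(X,Y)=\langle\Delta^\dagger[X]\Delta[Y]\rangle$, with norm $\frac12\mathrm{tr}X^2$. For nonzero $u$ and $v$ one can choose $E$ with $\Delta^\dagger(u)\Delta(v)|E\rangle\ne0$. Since $\psi_n$ is interior, Eq. (7) gives $\rho(X,Y)>0$ for all nonzero $X,Y\ge0$.

Replacing an indefinite $X$ by $|X|$ therefore raises $\rho(X,X)$ at fixed norm, so every leading eigenvector is semidefinite. Two orthogonal positive ones would have an indefinite difference. The leading eigenvector is thus unique, and hence translation invariant. Writing it as $\psi^s(\mathbf k)+\boldsymbol\psi^t(\mathbf k)\cdot\boldsymbol\sigma$, we obtain

$$
|\boldsymbol\psi^t(\mathbf k)|\le\psi^s(\mathbf k)\qquad\text{for every }\mathbf k. \tag{15}
$$

The two helicity bands never pair with opposite signs. In the weak-pairing classification [12], this is the sign pattern of a topologically trivial superfluid. Equation (15) does not itself determine the edge spectrum. It agrees, however, with the gap in a pairing field proved for arbitrary geometry in Ref. [13].

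Long-range order at $\delta=0$ with Rashba SOC remains open, and the present bounds do not reach it. The vacancies also distinguish the two sublattices. What is chosen spontaneously at half filling is therefore the sign of the checkerboard, together with the pair phase. We have not estimated the superfluid stiffness, and the equal-time triplet bound is limited to weak coupling.

In summary, an arbitrarily dilute array of vacancies makes the combination of orders seen in Ref. [2] provable in the thermodynamic limit. Singlet order and charge order coexist at every attraction and SOC strength, and a triplet component accompanies them whenever $t\lambda\ne0$.

---

**References**

[1] L. P. Gor'kov and E. I. Rashba, Phys. Rev. Lett. **87**, 037004 (2001).

[2] P. Rosenberg, H. Shi, and S. Zhang, arXiv:1707.02994.

[3] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[4] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

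[5] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[6] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993); S.-Q. Shen, Z.-M. Qiu, and G.-S. Tian, Phys. Rev. Lett. **72**, 1280 (1994).

[7] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990); for SOC, K. Li, arXiv:1901.06914.

[8] C. Wu and S.-C. Zhang, Phys. Rev. B **71**, 155115 (2005).

[9] Z.-C. Wei, *Time-reversal positivity*, preprint (2025).

[10] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] S. Taie *et al.*, Sci. Adv. **1**, e1500854 (2015).

[12] X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B **81**, 134508 (2010).

[13] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.
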